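\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Odd}{\operatorname{Odd}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\sd}{\bigtriangleup}

\title{Flips in Random Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diagonal distance of a graph $G$ is
$$f(G)=\min\{|A\cup\Odd(A)| : \emptyset\neq A\subseteq V(G)\},$$
where $\Odd(A)$ is the set of vertices with an odd number of neighbors in~$A$.
Bohman, Dudek, Frieze and Pikhurko determined its typical behavior for the random graph $G_{n,p}$.
We give a short proof of their theorem, including the cases $p\to0$ and $p\to1$.
The proof needs no covariance estimates. In the interior of the middle range of~$p$ it also reduces the error term from $\tilde O(n^{1/2})$ to $O(\log^2n)$.
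\end{abstract}

\section{Introduction}
The following game arises in the construction of quantum codes from graphs~\cite{LYGG}. Every vertex of a graph $G$ starts with the sign $+1$. It may stay idle or act once, by reversing the signs of its neighbors ($O_1$), its own sign ($O_2$), or both ($O_3$). The \emph{diagonal distance} $f(G)$ is the least positive number of vertices that can act so that all signs end up as~$+1$.

Write $\delta(G)$ for the minimum degree, $\sd$ for symmetric difference and $\log$ for the natural logarithm. Let $\lambda_0\approx0.189$ be the constant defined in~\eqref{eq:lambda}, and let $p_0\approx0.894$ be the larger root of $2p(1-p)=\lambda_0$. Our aim is to reprove the main theorem of Bohman, Dudek, Frieze and Pikhurko~\cite{BDFP}.

\begin{thm}\label{thm:1}
The following hold asymptotically almost surely (a.a.s.) for $G=G_{n,p}$.
\begin{enumerate}[(i)]
\item If $p\in(0,\lambda_0)$ is constant or $p=o(1)$, then $f(G)=\delta(G)+1$.
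\item If $p\in[\lambda_0,p_0]$ is constant, then $|f(G)-\lambda_0n|=O(n^{1/2}\log n)$. If moreover $p\notin\{\lambda_0,p_0\}$, then $|f(G)-\lambda_0n|=O(\log^2n)$.
\item If $p\in(p_0,1)$ is constant or $p=1-o(1)$, then
$$f(G)=2+\min_{x\ne y}\left|(N(x)\sd N(y))\setminus\{x,y\}\right|.$$
\end{enumerate}
\end{thm}

In~\cite{BDFP} the error term is $\tilde O(n^{1/2})$ throughout~(ii). The longest part of the proof there is the upper bound in~(ii). It optimizes an entropy function over the size of~$A$ and then bounds a variance, with separate arguments for three ways in which two sets can overlap. We avoid all of this. One estimate for one set (Claim~\ref{clm:null}) gives the constant $\lambda_0$ from both sides. For the upper bound it shows that about $\lambda_0n$ operations can produce a sizable fraction of all sign patterns. A few vertices, set aside in advance, produce an almost uniform pattern, and we simply undo it. Parts~(i) and~(iii) have a common proof, which includes the case $p=1-o(1)$ left to the reader in~\cite{BDFP}.

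We keep the outline of the lower bound from~\cite{BDFP}: Chernoff's inequality for small sets and a Gilbert--Varshamov count for large ones. The bound $0.189n$ for $p=1/2$ also underlies the existence result of Javelle, Mhalla and Perdrix~\cite{JMP}. Our upper bound adapts two known ideas. Counting collisions to show that a random map has a large image is familiar from the leftover hash lemma~\cite{ILL}. Cohen and Vardy~\cite{CV} used covering properties to bound the distance of uniformly random linear codes from above. For sparse graphs we use the principle behind expander codes~\cite{SS}, that neighborhoods with little overlap cannot cancel. In the same spirit, Kapshikar and Kundu~\cite{KK} showed that $f(G)\in\{\delta(G),\delta(G)+1\}$ when $G$ has no $4$-cycle.

Let $f(n)$ be the maximum of $f(G)$ over graphs of order~$n$. The second theorem of~\cite{BDFP} is $f(n)\le(0.382+o(1))n$. Since $2\lambda_0<0.379$, it follows from the next bound, which takes a few lines in our setting.

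\begin{thm}\label{thm:2}
$f(n)\le2\lambda_0n+O(\log n)$.
\end{thm}

\noindent
This is the quantum Hamming bound (see~\cite{Got}), and we include it only for completeness. Better bounds are known: $3n/8+O(\log n)$ by Cattan\'eo and Perdrix~\cite{CP}, and $n/3+O(1)$ from the work of Rains~\cite{Rains}.

We describe the game in linear terms. A \emph{move} is a pair $(A,Z)$ of subsets of $V=V(G)$, in which the vertices of $A$ flip their neighbors and the vertices of $Z$ flip themselves. Its \emph{cost} is $|A\cup Z|$ and its \emph{effect} is the set $\Odd(A)\sd Z$ of vertices that change sign. Moves are added by taking symmetric differences in both coordinates. A move is \emph{null} if its effect is empty, that is, if $Z=\Odd(A)$. Since $\Odd(A\sd A')=\Odd(A)\sd\Odd(A')$, two moves have the same effect if and only if their sum is null. Finally,
$$f(G)=\min_{A\neq\emptyset}w(A),\qquad\text{where }w(A)=|A\cup\Odd(A)|.$$

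\section{Random Graphs for Constant $p$}\label{sec:const}
On $m$ vertices, the number of moves of cost at most $l$ is
$$S(m,l)=\sum_{0\le i\le l}\binom mi3^i.$$
For $l\le 3m/4$ the last term is the largest, so Stirling's formula gives $\log_2S(m,l)=m\,g(l/m)+O(\log m)$, where $g(\lambda)=H(\lambda)+\lambda\log_23$ and $H$ is the binary entropy function. We have $g(0)=0$, $g(3/4)=2$ and $g'>0$ on $(0,3/4)$. Define $\lambda_0\in(0,3/4)$ by
\begin{equation}\label{eq:lambda}
H(\lambda_0)+\lambda_0\log_23=1.
\end{equation}
Then for $s=o(m)$,
\begin{equation}\label{eq:vol}
\log_2S(m,\lambda_0m+s)=m+(g'(\lambda_0)+o(1))s+O(\log m).
\end{equation}
Thus $\lambda_0m$ is the cost at which moves become as numerous as sign patterns.

By the binomial theorem, $\Bin(a,p)$ is odd with probability
\begin{equation}\label{eq:parity}
p(a)=\frac{1-(1-2p)^a}{2}.
\end{equation}
For the rest of this section $p\in(0,1)$ is constant and $G=G_{n,p}$. Put $\rho=|1-2p|$ and $k=\lceil(\log n)/(1-\rho)\rceil$, so that $k=O(\log n)$ and $\rho^k\le1/n$.

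\begin{clm}\label{clm:null}
There is a constant $C=C(p)$ such that, for $m\le n$, any fixed move $(A,Z)$ with $|A|\ge k$ is null in $G_{m,p}$ with probability at most $C2^{-m}$.
\end{clm}

\begin{proof}
Number the vertices so that $v_1,\dots,v_k\in A$. For $i=m,m-1,\dots,1$ in turn, expose the pairs $v_iv_j$ with $j<i$. Step $i$ decides whether $v_i\in\Odd(A)$, and it exposes at least $\min\{i-1,k\}$ new pairs between $v_i$ and~$A$. By~\eqref{eq:parity}, with $\rho^0=1$, the probability that every decision agrees with $Z$ is at most
$$\prod_{i=1}^m\frac{1+\rho^{\min\{i-1,k\}}}{2}
\le2^{-m}\exp\Big\{m\rho^k+\sum_{j\ge0}\rho^j\Big\}
\le2^{-m}e^{1+1/(1-\rho)},$$
as required.
\end{proof}

By~\eqref{eq:vol} we have $S(n,\lambda_0n-\log^2n)=o(2^n)$. So Claim~\ref{clm:null} and the union bound show that a.a.s.
\begin{equation}\label{eq:large}
w(A)>\lambda_0n-\log^2n\qquad\text{whenever }|A|\ge k.
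\end{equation}
The same claim gives a matching upper bound.

\begin{clm}\label{clm:upper}
A.a.s.\ $f(G)\le\lambda_0n+O(\log^2n)$.
\end{clm}

\begin{proof}
Set aside $t=\lceil\log n\rceil$ disjoint $k$-sets $K_1,\dots,K_t$, and let $U$ consist of the other $m=n-tk$ vertices. By~\eqref{eq:vol} there is $l=\lambda_0m+O(\log^2n)$ with $S:=S(m,l)\ge n^k2^m$. Consider the $S$ moves of cost at most $l$ in the graph $G[U]$. Let $\mathcal D$ be the family of their effects in $G[U]$, and let $Q$ count the ordered pairs $(x,y)$ of these moves with equal effects.

Fix $x$, and for each $y$ write $x+y=(A,Z)$. The pair $(x,y)$ is counted exactly when $(A,Z)$ is null. A null move is determined by $A$, so at most $n^k$ moves $y$ with $|A|<k$ are counted. Each $y$ with $|A|\ge k$ is counted with probability at most $C2^{-m}$. Hence
$$E(Q)\le S\left(n^k+CS2^{-m}\right)\le(C+1)S^22^{-m}.$$
By Markov's inequality, a.a.s.\ $Q\le\sqrt t\,S^22^{-m}$, and then the Cauchy--Schwarz inequality gives
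$$|\mathcal D|\ge S^2/Q\ge2^m/\sqrt t.$$

Fix such a graph $G[U]$ and expose the remaining pairs. The $t$ sets $\Odd(K_i)\cap U$ are independent. By~\eqref{eq:parity}, each equals any given subset of $U$ with probability at least $2^{-m}(1-1/n)^m\ge2^{-m}/3$. So the probability that none of them lies in $\mathcal D$ is at most $(1-1/(3\sqrt t))^t=o(1)$.

Thus a.a.s.\ some $\Odd(K_i)\cap U$ is the effect in $G[U]$ of a move $(A,Z)$ of cost at most~$l$. This says that $\Odd(A\cup K_i)\cap U=Z$. The set $A\cup K_i$ is non-empty, so
$$f(G)\le w(A\cup K_i)\le|A\cup Z|+|V\setminus U|\le l+tk,$$
which is $\lambda_0n+O(\log^2n)$.
\end{proof}

\section{Random Graphs for Arbitrary $p$}
We now prove Theorem~\ref{thm:1}. What remains is to control the small sets. We write $a=|A|$ and $\mu_a=np(a)$.

\begin{clm}\label{clm:small}
For any $p=p(n)$, a.a.s.\ every set $A$ with $1\le a<n$ satisfies
$$w(A)\ge\mu_a-2\sqrt{\mu_a\log\tbinom na}.$$
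\end{clm}

\begin{proof}
The variable $w(A)$ is distributed as $a+\Bin(n-a,p(a))$, which stochastically dominates $\Bin(n,p(a))$. Chernoff's inequality (see~\cite{JLR}) says that a binomial variable with mean $\mu>0$ is below $\mu-s$ with probability at most $e^{-s^2/(2\mu)}$, for $s\ge0$. So a given $A$ fails with probability at most $\binom na^{-2}$, and $\sum_{a=1}^{n-1}\binom na^{-1}=O(1/n)$.
\end{proof}

Let $r=1$ if $p\le1/2$ and $r=2$ if $p>1/2$. Then
\begin{equation}\label{eq:gap}
p(a)\ge p(2r)=2p(r)(1-p(r))\ge p(r)\qquad\text{for all }a\ge1,\ a\ne r.
\end{equation}
Indeed, by~\eqref{eq:parity}, $p(a)$ is non-decreasing and at most $1/2$ along the multiples of $r$, and it is at least $1/2$ for all other~$a$. Since $p(1)=p$ and $p(2)=2p(1-p)$, we have $p(r)\ge\lambda_0$ exactly when $\lambda_0\le p\le p_0$.

\subsection{$p<\lambda_0$ or $p>p_0$}
Let $f_r$ be the minimum of $w$ over the $r$-sets. Parts~(i) and~(iii) both assert that $f(G)=f_r$. Put $q=\min\{p,1-p\}$ and $d=nq$, so that $d\le\mu_r\le2d$. If $d\to\infty$, then the law of large numbers for one fixed $r$-set gives a.a.s.
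\begin{equation}\label{eq:fr}
f(G)\le f_r\le(1+o(1))\mu_r\le3d.
\end{equation}
Here $p(r)<\lambda_0<0.2$, so~\eqref{eq:gap} gives $\mu_a\ge1.6\mu_r$ for $a\neq r$. By Claim~\ref{clm:small}, if $d\to\infty$ then a.a.s.
\begin{equation}\label{eq:exclude}
w(A)>f_r\qquad\text{whenever }1\le a<n,\ a\ne r\text{ and }\log\tbinom na\le\mu_a/100,
\end{equation}
because such sets have $w(A)\ge0.8\mu_a\ge1.28\mu_r$.

\subsubsection{$p$ Constant}
Sets with $a<k$ and $a\neq r$ are covered by~\eqref{eq:exclude}, as $\log\binom na=O(\log^2n)$ and $\mu_a=\Omega(n)$. Sets with $a\ge k$ have $w(A)>f_r$ by~\eqref{eq:large} and~\eqref{eq:fr}, as $p(r)<\lambda_0$. Hence $f(G)=f_r$.

\subsubsection{$p=o(1)$ or $p=1-o(1)$}
Let $\Gamma$ be $G$ if $r=1$ and the complement of $G$ if $r=2$, so that $\Gamma$ is distributed as $G_{n,q}$. By passing to subsequences we may assume that $d$ stays in one of the following three ranges.

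If $d\le0.9\log n$, then a.a.s.\ $\Gamma$ has at least two isolated vertices, a classical fact due to Erd\H os and R\'enyi (see~\cite{JLR}). For $r=1$ this gives $f(G)=f_1=1$. For $r=2$ the graph $G$ has two vertices of degree $n-1$ and hence no isolated vertex, so $f(G)=f_2=2$.

If $d\ge\log^2n$, then by~\eqref{eq:fr} only sets with $a\le3d=o(n)$ can attain $f(G)$. For these,
$$\mu_a\ge n(1-e^{-2qa})/2\ge\min\{ad,n\}/3,$$
while $\log\binom na\le a\log n=o(ad)$ and $\log\binom na\le nH(3q)=o(n)$. So~\eqref{eq:exclude} gives $f(G)=f_r$.

In between, we show that little cancellation occurs. Let $w_\Gamma$ denote $w$ computed in $\Gamma$, and let $\deg$ denote the degree in~$\Gamma$.

\begin{clm}\label{clm:sparse}
If $0.9\log n\le d\le\log^2n$, then a.a.s.\ every set $A$ with $a\le3d$ satisfies
$$\sum_{x\in A}(\deg(x)+1)\le2w_\Gamma(A).$$
\end{clm}

\begin{proof}
Let $F$ be the set of edges of $\Gamma$ that meet $A$. At each vertex outside $A$, pair up its edges to $A$, leaving one over if their number is odd. This splits $F$ into $b$ leftover edges and $j$ paths of length one or two with both ends in~$A$. We have $w_\Gamma(A)=a+b$, and the sum in the claim equals $a+b+2j$. So $A$ fails only if $a+b<2j$.

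Given $A$, there are at most $an$ choices for a leftover edge, $a^2$ for a path of length one, and $a^2n$ for a path of length two. Since $q/(1-q)\le2q$, each possible $F$ occurs with probability at most $(2q)^{|F|}(1-q)^{a(n-a)}$. Hence the expected number of sets with parameters $a,b,j$ is at most
$$\left(n(1-q)^{n-a}\right)^a\,(2anq)^b\,\left(2a^2q+4a^2nq^2\right)^j.$$
The three bases are $O(n^{0.1})$, $O(\log^4n)$ and $O(n^{-1}\log^8n)$, respectively. For large $n$ and $a+b<2j$, the product is therefore at most $n^{0.2(a+b)-0.9j}\le n^{-j/2}$. Thus the expected number of failing sets is at most $\sum_{j\ge1}(2j)^2n^{-j/2}=o(1)$.
\end{proof}

Let $A$ attain $f(G)$, so that $a\le3d$ by~\eqref{eq:fr}. If $r=2$ and $a$ is odd, then $\mu_a\ge n/2$ and $\log\binom na=O(\log^3n)$, which~\eqref{eq:exclude} rules out. So $r$ divides~$a$. On sets of size divisible by $r$ we have $w=w_\Gamma$, since complementing the graph does not change the parity of the number of edges from an outside vertex to a set of even size. If $a=r$ we are done. Otherwise $a\ge2r$, and a set $R$ of $r$ vertices of smallest degree in $A$ satisfies
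$$f_r\le w_\Gamma(R)\le\sum_{x\in R}(\deg(x)+1)\le\frac12\sum_{x\in A}(\deg(x)+1)\le w_\Gamma(A)=f(G).$$
This proves parts~(i) and~(iii).

\begin{rem}
For $np$ of order $\log n$, the arXiv version of~\cite{BDFP} uses a count of connected sets instead. A factor of $n$ appears to be lost in the last display of its Section~3.1.2: the term $a=2$, $t=1$ of the middle sum has order $n(np)^2e^{-np/5}$, which is unbounded when $np\sim\log n$. Claim~\ref{clm:sparse} covers this range.
\end{rem}

\subsection{$\lambda_0\le p\le p_0$}
The upper bound is Claim~\ref{clm:upper}. For the lower bound, apply~\eqref{eq:large} to the sets with $a\ge k$, and Claim~\ref{clm:small} with~\eqref{eq:gap} to the others. This gives a.a.s.
$$f(G)\ge\min\left\{\lambda_0n-\log^2n,\ p(r)n-O(n^{1/2}\log n)\right\}.$$
Here $p(r)\ge\lambda_0$, with equality only for $p\in\{\lambda_0,p_0\}$. Both statements of part~(ii) follow, and Theorem~\ref{thm:1} is proved.

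\section{General Graphs}
Finally we prove Theorem~\ref{thm:2}. By~\eqref{eq:vol} there is $l=\lambda_0n+O(\log n)$ with $S(n,l)>2^n$. So in any graph $G$ of order $n$, two distinct moves of cost at most $l$ have the same effect. Their sum is a null move whose cost is positive and at most $2l$. Therefore $f(G)\le2l$.

\begin{thebibliography}{99}

\bibitem{BDFP}
T.~Bohman, A.~Dudek, A.~Frieze and O.~Pikhurko,
\emph{Flips in graphs}, arXiv:0903.2201 (2009).

\bibitem{CP}
D.~Cattan\'eo and S.~Perdrix,
\emph{Minimum degree up to local complementation: bounds, parameterized complexity, and exact algorithms}, arXiv:1503.04702 (2015).

\bibitem{CV}
G.~Cohen and A.~Vardy,
\emph{Duality between packings and coverings of the Hamming space}, arXiv:cs/0507015 (2005).

\bibitem{Got}
D.~Gottesman,
\emph{Stabilizer Codes and Quantum Error Correction}, Ph.D. thesis, Caltech, 1997; arXiv:quant-ph/9705052.

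\bibitem{ILL}
R.~Impagliazzo, L.~A.~Levin and M.~Luby,
\emph{Pseudo-random generation from one-way functions}, Proc.\ 21st ACM Symposium on Theory of Computing (1989), 12--24.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski,
\emph{Random Graphs}, Wiley, 2000.

\bibitem{JMP}
J.~Javelle, M.~Mhalla and S.~Perdrix,
\emph{On the minimum degree up to local complementation: bounds and complexity}, Proc.\ WG 2012, Lecture Notes in Computer Science 7551, 138--147; arXiv:1204.4564.

\bibitem{KK}
U.~Kapshikar and S.~Kundu,
\emph{On the hardness of the minimum distance problem of quantum codes}, arXiv:2203.04262 (2022).

\bibitem{LYGG}
S.~Y.~Looi, L.~Yu, V.~Gheorghiu and R.~B.~Griffiths,
\emph{Quantum error correcting codes using qudit graph states}, arXiv:0712.1979 (2007).

\bibitem{Rains}
E.~M.~Rains,
\emph{Quantum shadow enumerators}, arXiv:quant-ph/9611001 (1996).

\bibitem{SS}
M.~Sipser and D.~A.~Spielman,
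\emph{Expander codes}, IEEE Trans.\ Inform.\ Theory 42 (1996), 1710--1722.

\end{thebibliography}

\end{document}
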